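\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bubbling for Dirac-Einstein equations with boundary]{A short proof of the bubbling theorem for conformal Dirac-Einstein equations with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borrelli, Maalaoui and Martino on the decomposition of Palais-Smale sequences for the conformal Dirac-Einstein functional on a three-manifold with boundary. One limit formula for multilinear forms treats the weak limit, the interior bubbles and the boundary bubbles at once, and no small-energy compactness is needed. We also correct one clause of the original statement, showing that bubbles modelled on $\R^3$ can converge to the boundary.
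\end{abstract}

\maketitle

\section{Introduction and main results}

The Dirac-Einstein equations couple a Riemannian metric to a spinor field. In dimension three, their restriction to a conformal class is a critical elliptic system which, in the presence of a boundary, is related to Escobar's version of the Yamabe problem \cite{Es}.

Let $(M,g)$ be a compact connected spin three-manifold with non-empty boundary. We write $\nu$ for the outer unit normal, $R_g$ for the scalar curvature and $h_g$ for the mean curvature of $\partial M$. The spinor bundle $\Sigma M$ is assumed to carry a chirality operator $G$, and $\B^+=\frac12(1+\nu\cdot G)$ is the chiral bag boundary operator. Set
\[
a(u,v)=\int_M\Big(\langle\nabla u,\nabla v\rangle+\frac{R_g}{8}uv\Big)+\frac12\int_{\partial M}h_guv .
\]
Throughout, we fix $b\ge0$ and assume that the Yamabe constant $Y=\inf_{u\neq0}a(u,u)/\|u\|_{L^6}^2$ is positive. On $\cH=H^1(M)\times H^{1/2}_+(\Sigma M)$ (see Section \ref{sec:prelim}) consider
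\[
E(u,\psi)=\frac12\,a(u,u)+\frac12\int_M\big(\langle D\psi,\psi\rangle-u^2|\psi|^2\big)-\frac b4\int_{\partial M}u^4 .
\]
Its Euler-Lagrange system is
\begin{equation}\label{system}
\left\{\begin{array}{lll}
-\Delta u+\frac18R_gu=|\psi|^2u,\quad & D\psi=u^2\psi\quad&\text{in }M,\\[3pt]
\partial_\nu u+\frac12h_gu=bu^3,&\B^+\psi=0&\text{on }\partial M .
\end{array}\right.
\end{equation}
With the Euclidean metric, the same formulas define a functional $E_\Omega$ and a system on $\Omega=\R^3$, where there are no boundary terms, and on $\Omega=\R^3_+=\{y_3\ge0\}$. Solutions on these two spaces are always required to satisfy $U\in L^6$, $\nabla U\in L^2$, $\Psi\in L^3$ and $\nabla\Psi\in L^{3/2}$. In particular, they belong to the homogeneous space $\mathring H^1\times\mathring H^{1/2}$.

A sequence $z_n=(u_n,\psi_n)$ is a \emph{(PS) sequence at level $c$} if $E(z_n)\to c$ and $dE(z_n)\to0$ in $\cH^*$. Its loss of compactness is described by \emph{blow-ups}, that is, sequences of centres $x_n\in M$ and scales $\lambda_n\to0$ of one of the following types.
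\begin{itemize}
\item Interior type: $\dist(x_n,\partial M)/\lambda_n\to\infty$. We set $\Omega=\R^3$ and $\rho_n(y)=\exp_{x_n}(\lambda_ny)$.
\item Boundary type: $x_n\in\partial M$. We set $\Omega=\R^3_+$ and $\rho_n(y)=\mathcal F_{x_n}(\lambda_ny)$, where $\mathcal F_{x_n}$ is a Fermi chart centred at $x_n$.
\end{itemize}
A blow-up transplants a pair $Z=(U,\Psi)$ from $\Omega$ to $M$ by
\begin{equation}\label{Tn}
T_nZ=\beta_n\,\big(\lambda_n^{-1/2}\,U\circ\rho_n^{-1},\ \lambda_n^{-1}\,\Psi\circ\rho_n^{-1}\big),
\end{equation}
with cut-off functions $\beta_n$ as in Section \ref{sec:rescaling}. These can be taken independent of $n$ when the centres converge to an interior point, and when they converge and lie on $\partial M$.

Our purpose is to prove the following result of Borrelli, Maalaoui and Martino \cite[Theorem 1.1]{BMM}.

\begin{theorem}\label{main}
Let $(u_n,\psi_n)$ be a (PS) sequence for $E$. After passing to a subsequence, there are a smooth solution $(u_\infty,\psi_\infty)$ of \eqref{system}, an integer $N\ge0$ and, for $k=1,\dots,N$, a blow-up $(x_n^k,\lambda_n^k)$ with convergent centres and a smooth non-trivial solution $Z^k$ on the corresponding space $\Omega^k$, such that, with $(v_n^k,\phi_n^k)=T_n^kZ^k$,
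\begin{itemize}
\item[i)] $u_n=u_\infty+\sum_{k=1}^Nv_n^k+o(1)$ in $H^1(M)$,
\smallskip
\item[ii)] $\psi_n=\psi_\infty+\sum_{k=1}^N\phi_n^k+o(1)$ in $H^{1/2}_+(\Sigma M)$,
\smallskip
\item[iii)] $E(u_n,\psi_n)=E(u_\infty,\psi_\infty)+\sum_{k=1}^NE_{\Omega^k}(Z^k)+o(1)$.
\end{itemize}
\end{theorem}

As in the proof given in \cite{BMM}, we pass to a subsequence and centre the Fermi charts at the points $x_n^k$. There is one real difference. In \cite{BMM} the centres of the bubbles modelled on $\R^3$ are said to converge to interior points, whereas we assert that $\dist(x_n^k,\partial M)/\lambda_n^k\to\infty$. The latter is the usual condition for scalar problems (see \cite{St,Ma}), and the change cannot be avoided.

\begin{proposition}\label{example}
For every $M$ and $b$ as above there is a (PS) sequence such that no subsequence has a decomposition {\rm i)} in which the centres of all blow-ups of interior type converge to interior points.
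\end{proposition}

The scheme of removing one bubble at a time goes back to Struwe \cite{St}. It was carried out for critical Dirac equations by Isobe \cite{Is}, for critical boundary nonlinearities by Almaraz \cite{Al}, and for the present system on closed manifolds by Maalaoui and Martino \cite{MV}. The proof in \cite{BMM} compares several concentration sets and uses small-energy estimates to obtain strong local convergence of the rescaled sequence. It then estimates the errors in $E$ and $dE$ term by term, once for the weak limit and once for boundary bubbles, and it relies on \cite{MV} for interior bubbles. For a scalar equation in Euclidean space, Palatucci and Pisante \cite{PP2} deduced global compactness instead from G\'erard's profile decomposition \cite{Ge}; see also \cite{TF}. We share with that approach the use of weak limits of rescalings, but we need no profile decomposition theorem and no orthogonality between bubbles.

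Our argument rests on the fact that $E$ is a polynomial. When $E$ or $dE$ is expanded at the sum of a bubble and a remainder, each term to be computed is linear in one copy of the bubble. By density, that copy can be taken smooth and compactly supported. The cut-off then disappears, and the product of the other factors is subcritical. This is Lemma \ref{pairing}. It gives the limit equations and the splitting of $E$ and $dE$, for the weak limit and for both kinds of bubbles. It also shows that a single bubble is a (PS) sequence, so that the energy gap for bubbles follows from the elementary one on $M$. To find a bubble it suffices to look at $u_n$, for which we use a known refinement of the Sobolev inequality \cite{GMO,PP1}, proved below. The only results quoted without proof are standard facts on Sobolev spaces and linear elliptic theory.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes the linear theory and the notation. Smoothness of solutions is shown in Section \ref{sec:reg}. Theorem \ref{main} is proved in Section \ref{sec:PS}, and Proposition \ref{example} in Section \ref{sec:example}.

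\section{Preliminary properties and rescaling}\label{sec:prelim}

We write $\|\cdot\|_p$ for $L^p$ norms. The spaces $M$ and $\R^3_+$ contain their boundaries, so that ``local'' and ``compactly supported'' are meant up to the boundary. We refer to \cite{LM} for traces, interpolation and the $H^k$ regularity of the Neumann problem.

Since $Y>0$ and $\|u\|_{H^1}^2\le2a(u,u)+C\|u\|_2^2$, the norm $\|u\|=a(u,u)^{1/2}$ is equivalent to the usual one on $H^1(M)$. The $W^{1,1}$ trace inequality, applied to $u^4$, gives
\begin{equation}\label{trace}
\int_{\partial M}u^4\le C\|u\|_6^3\,\|u\| .
\end{equation}
The same holds on $\R^3_+$ with $\|\nabla u\|_2$ in place of $\|u\|$.

\subsection{Spinors and the chiral bag condition}
The bundle $\Sigma M$ is associated with the spin structure through a fixed Hermitian Clifford module, and $\langle\cdot,\cdot\rangle$ is the real part of its metric. A chirality operator is a parallel unitary involution $G$ which anticommutes with Clifford multiplication by vectors. (In dimension three this requires a reducible module, such as $\mathbb C^4$ for a space-like hypersurface. The rank plays no role here.)

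In a chart, we trivialize $\Sigma M$ by lifting the Gram-Schmidt frame $(e_i)$ of the coordinates, so that the $e_i$ act by constant matrices $\gamma_i$. The operator $G$ commutes with the products $\gamma_i\gamma_j$, hence with the connection forms and the transition functions. Being parallel, it is therefore given by one constant matrix. In a Fermi chart $\nu=-e_3$, so $\B^+$ is the constant projector $\frac12(1-\gamma_3G)$, the same as on $\R^3_+$.

Let $W^{1,p}_+$ be the space of $W^{1,p}$ spinors with $\B^+\psi=0$ on $\partial M$, and let $H^1_+=W^{1,2}_+$. For two spinors satisfying this condition, Green's formula for $D$ has no boundary term. We use the following facts.
\begin{itemize}
\item[(D1)] With domain $H^1_+$, the operator $D$ is self-adjoint in $L^2$ and has discrete spectrum \cite{FS}.
\item[(D2)] $D:W^{1,p}_+\to L^p$ is an isomorphism for $1<p<\infty$ \cite[Theorem 1.1]{CJSZ}.
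\item[(D3)] If $\psi\in H^1_+$ and $D\psi\in H^k$, then $\psi\in H^{k+1}$ \cite[Theorem 7.17]{BB}.
\end{itemize}

\subsection{Function spaces and the functional}
As in \cite{BMM}, $H^{1/2}_+$ is the domain of $|D|^{1/2}$, with norm $\|\psi\|=\||D|^{1/2}\psi\|_2$. It is the interpolation space $[L^2,H^1_+]_{1/2}$, so it embeds in $L^3$, and $D$ maps it isometrically onto its dual. By duality, $L^{3/2}$ embeds in $(H^{1/2}_+)^*$. Expanding in eigenspinors and using Green's formula, we obtain
\begin{equation}\label{embed}
W^{1,3/2}_+\subset H^{1/2}_+,\qquad\|\psi\|\le C\|D\psi\|_{3/2}.
\end{equation}
The exponent $3/2$ is the natural one for conformal Dirac problems (compare \cite{Ra}). It lets us estimate bubbles without computing fractional norms.

Let $\Omega$ be $M$, $\R^3$ or $\R^3_+$. We define, with the obvious norms,
\begin{align*}
\cX(\Omega)&=\{(U,\Psi):\ U\in L^6,\ \nabla U\in L^2,\ \Psi\in L^3\},\\
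\cD(\Omega)&=\{(U,\Psi)\in\cX(\Omega):\ \nabla\Psi\in L^{3/2},\ \B^+\Psi=0\text{ on }\partial\Omega\}.
\end{align*}
Thus $\cD(M)\subset\cH\subset\cX(M)$. The smooth compactly supported elements of $\cD(\Omega)$ form a subspace $\cD_0(\Omega)$ which is dense in both $\cD(\Omega)$ and $\cX(\Omega)$. Indeed, in a chart the boundary condition says that certain fixed components of $\Psi$ have zero trace, so the scalar density theorems apply to each component.

For $z=(u,\psi)$ and $w=(v,\phi)$ in $\cH$ put
\[
Q(z,w)=a(u,v)+\int_M\langle D\psi,\phi\rangle,\qquad P(z,z,z,z)=2\int_Mu^2|\psi|^2+b\int_{\partial M}u^4,
\]
where the spinor term in $Q$ is a duality pairing and $P$ is extended to a symmetric $4$-linear form. Then $Q$ is symmetric, and
\begin{equation}\label{poly}
E(z)=\tfrac12Q(z,z)-\tfrac14P(z,z,z,z),\qquad dE(z)w=Q(z,w)-P(z,z,z,w).
\end{equation}
We define $Q_\Omega$, $P_\Omega$, $E_\Omega$ and $dE_\Omega$ by the same formulas on $\Omega$. By H\"older's inequality and \eqref{trace}, $Q_\Omega$ is bounded on $\cD(\Omega)\times\cX(\Omega)$ and $P_\Omega$ is bounded on $\cX(\Omega)^4$. A \emph{solution on $\Omega$} is an element $Z\in\cD(\Omega)$ such that $dE_\Omega(Z)W=0$ for all $W\in\cD_0(\Omega)$, and hence for all $W\in\cX(\Omega)$. This is the weak form of \eqref{system}.

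\subsection{Rescaling}\label{sec:rescaling}
Fix $\delta>0$ such that the Fermi charts of radius $\delta$, and the normal charts of radius $\min\{\delta,\dist(x,\partial M)\}$ at interior points $x$, have uniformly positive metric coefficients with uniform bounds in every $C^k$. Given a blow-up, let $\delta_n$ be the radius of its chart at $x_n$. Then $\delta_n/\lambda_n\to\infty$, so the domains $\Omega_n=\{y\in\Omega:|y|<\delta_n/\lambda_n\}$ of the maps $\rho_n$ exhaust $\Omega$. The metrics $g_n=\lambda_n^{-2}\rho_n^*g$ are uniformly equivalent to the Euclidean metric on $\Omega_n$, and converge to it in $C^\infty_{loc}$.

In \eqref{Tn} we allow any $\beta_n\in C_c^\infty(\rho_n(\Omega_n))$ such that $\|\beta_n\|_\infty+\|\nabla\beta_n\|_3$ is bounded and, on each compact set, $\beta_n\circ\rho_n=1$ for large $n$. A standard cut-off at radius $\delta_n$ always qualifies; such cut-offs are used in \cite{Ma}. If $x_n\to x$ and $\inf\delta_n>0$, so does any fixed cut-off equal to $1$ near $x$ and supported in the charts.

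It is convenient to admit also the \emph{trivial blow-up}, for which $\Omega=\Omega_n=M$, $\rho_n=\mathrm{id}$, $\lambda_n=1$, $\beta_n=1$ and $g_n=g$. In all three cases we set
\[
S_n(u,\psi)=\big(\lambda_n^{1/2}\,u\circ\rho_n,\ \lambda_n\,\psi\circ\rho_n\big)\quad\text{on }\Omega_n .
\]
Each integral in $Q$ and $P$, and each of the norms $\|u\|_6$, $\|\nabla u\|_2$, $\|\psi\|_3$, $\|\nabla\psi\|_{3/2}$, taken over the chart, is unchanged when we apply $S_n$ and replace $g$ by $g_n$. Together with \eqref{embed} and the inequalities $\|u\nabla\beta_n\|_2\le\|u\|_6\|\nabla\beta_n\|_3$ and $\||\psi|\nabla\beta_n\|_{3/2}\le\|\psi\|_3\|\nabla\beta_n\|_3$, this gives
\begin{equation}\label{Tbound}
\|T_nZ\|_{\cH}\le C\|Z\|_{\cD(\Omega)},\qquad C\text{ independent of }n .
\end{equation}
Two consequences follow by density, since they are clear for $Z\in\cD_0(\Omega)$. First, another choice of cut-offs changes $T_nZ$ by $o(1)$ in $\cH$. Second, if the blow-up is not the trivial one, the scalar part of $T_nZ$ tends to $0$ in $L^2(M)$.

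\section{Regularity}\label{sec:reg}

One step of the truncation argument of Brezis and Kato \cite{BK} (see \cite{Ch} for nonlinear Neumann conditions) makes the whole system subcritical.

\begin{proposition}\label{smooth}
Every solution $(u,\psi)$ on $\Omega=M$, $\R^3$ or $\R^3_+$ is smooth up to the boundary.
\end{proposition}

\begin{proof}
We have $-\Delta u=Au$ and $\partial_\nu u=Bu$ weakly, where $A=|\psi|^2-R_g/8\in L^{3/2}(\Omega)$ and $B=bu^2-h_g/2\in L^2(\partial\Omega)$. Take $\eta\in C_c^\infty(\Omega)$ and $t>0$, and put $m=\min\{|u|,t\}$ and $w=\eta m^2u$. Note that
\[
\langle\nabla u,\nabla(m^4u)\rangle\ge m^4|\nabla u|^2,\qquad|\nabla(m^2u)|\le3m^2|\nabla u|,\qquad m^4u^2\le u^6 .
\]
Testing the equation with $\eta^2m^4u$ and using Young's inequality, we therefore get
\[
\|w\|_{H^1}^2\le C\Big(\|u\|_6^6+\int_\Omega|A|w^2+\int_{\partial\Omega}|B|w^2\Big),
\]
with $C$ independent of $t$. Split each of $A$, $B$ into a bounded part and a part of small norm. The embeddings of $H^1$ in $L^6(\Omega)$ and $L^4(\partial\Omega)$, and the inequality $\int_{\partial\Omega}w^2\le C\|w\|_2\|w\|_{H^1}$, bound the last two integrals by $\varepsilon\|w\|_{H^1}^2+C_\varepsilon\|w\|_2^2$. Since $\|w\|_2\le C\|u\|_6^3$, the norm $\|w\|_{H^1}$ stays bounded as $t\to\infty$. Hence $u^3\in H^1_{loc}$, and $u\in L^{18}_{loc}$.

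Facts (D2) and (D3) can be used locally, by applying them to $\eta\psi$ on $M$ or on a large smooth bounded subdomain of $\Omega$. As $u^2\psi\in L^2_{loc}$, (D2) with $p=2$ and $p=3/2$ gives $\psi\in H^1_{loc}\subset L^6_{loc}$. Then $Au\in L^2_{loc}$ and $Bu\in H^{1/2}_{loc}(\partial\Omega)$, so $u\in H^2_{loc}$. It follows that $u^2\psi\in H^1_{loc}$, so $\psi\in H^2_{loc}$. Finally, $H^k_{loc}$ is an algebra for $k\ge2$, so $u,\psi\in H^k_{loc}$ implies $u,\psi\in H^{k+1}_{loc}$.
\end{proof}

\section{Decomposition of (PS) sequences}\label{sec:PS}

We begin with the a priori bounds. The tests used to prove boundedness are those of \cite{MV,BMM}.

\begin{proposition}\label{bounds}
There is $c_*>0$ with the following property. Every (PS) sequence $z_n=(u_n,\psi_n)$ is bounded in $\cH$, and its level $c$ satisfies one of the two alternatives:
\begin{itemize}
\item $c=0$ and $z_n\to0$ in $\cH$;
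\item $c\ge c_*$ and $\liminf\|u_n\|_6>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p_n=P(z_n,z_n,z_n,z_n)\ge0$. By \eqref{poly},
\[
p_n=4E(z_n)-2\,dE(z_n)z_n=4c+o(1+\|z_n\|).
\]
Testing $dE(z_n)$ with $(u_n,0)$ gives $\|u_n\|^2\le p_n+o(\|u_n\|)$, so $\|u_n\|\le p_n^{1/2}+o(1)$. Since $D\psi_n-u_n^2\psi_n\to0$ in $(H^{1/2}_+)^*$,
\[
\|\psi_n\|\le C\|u_n^2\psi_n\|_{3/2}+o(1)\le C\|u_n\|_6\|u_n\psi_n\|_2+o(1)\le Cp_n+o(1).
\]
Thus $\|z_n\|\le C(p_n^{1/2}+p_n)+o(1)$. It follows that $z_n$ is bounded, that $p_n\to4c\ge0$, and that $z_n\to0$ if $c=0$. By H\"older's inequality and \eqref{trace},
\[
p_n\le C\|u_n\|_6^2\|z_n\|^2\le C\|z_n\|^4 .
\]
If $c>0$, the first inequality gives $\liminf\|u_n\|_6>0$. The second gives $c\le C(c^2+c^4)$ with $C$ independent of the sequence, which bounds $c$ from below.
\end{proof}

\subsection{Subtracting a profile}
In this subsection we fix a blow-up, possibly the trivial one. A bounded sequence $z_n$ in $\cH$ is said to have \emph{profile} $(U,\Psi)\in\cX(\Omega)$ if $(U_n,\Psi_n)=S_nz_n$ satisfies
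\begin{equation}\label{profile}
U_n\rightharpoonup U\text{ in }H^1_{loc},\qquad U_n\to U\text{ in }L^5_{loc}(\Omega)\text{ and }L^3_{loc}(\partial\Omega),\qquad\Psi_n\to\Psi\text{ in }L^{5/2}_{loc}(\Omega).
\end{equation}
For example, if $Z\in\cD(\Omega)$ then $T_nZ$ has profile $Z$, because on each compact set $S_nT_nZ=Z$ for large $n$.

\begin{lemma}\label{extract}
Every bounded sequence in $\cH$ has a profile along a subsequence.
\end{lemma}

\begin{proof}
Let $K$ be a ball or half-ball centred at $0$, or $K=M$ in the trivial case. The map $f\mapsto f\circ\rho_n$ has norm $O(\lambda_n^{-3/2})$ from $L^2(M)$ to $L^2(K)$. By the scaling of $\|f\|_6$ and $\|\nabla f\|_2$, it has norm $O(\lambda_n^{-1/2})$ from $H^1(M)$ to $H^1(K)$. By interpolation, it has norm $O(\lambda_n^{-1})$ from $H^{1/2}_+$ to $H^{1/2}(K)$. So $S_nz_n$ is bounded in $H^1(K)\times H^{1/2}(K)$. The exponents in \eqref{profile} are subcritical, and \eqref{profile} follows from Rellich's theorem and a diagonal argument. The limit lies in $\cX(\Omega)$ because $\|U_n\|_6$, $\|\nabla U_n\|_2$ and $\|\Psi_n\|_3$, taken over $\Omega_n$, are bounded.
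\end{proof}

The next lemma is the main step.

\begin{lemma}\label{pairing}
Let $Z\in\cD(\Omega)$, and let $w_n^1,w_n^2,w_n^3$ be bounded sequences in $\cH$ with profiles $W^1,W^2,W^3$. Then
\[
Q(T_nZ,w_n^1)\to Q_\Omega(Z,W^1),\qquad P(T_nZ,w_n^1,w_n^2,w_n^3)\to P_\Omega(Z,W^1,W^2,W^3).
\]
\end{lemma}

\begin{proof}
All four expressions are linear in $Z$ and, by \eqref{Tbound}, bounded by $C\|Z\|_{\cD(\Omega)}$ uniformly in $n$. We may therefore assume that $Z\in\cD_0(\Omega)$. For large $n$ we have $\beta_n\circ\rho_n=1$ near the support $K$ of $Z$. After a change of variables, the left-hand sides become
\[
Q_{g_n}(Z,S_nw_n^1)\qquad\text{and}\qquad P_{g_n}(Z,S_nw_n^1,S_nw_n^2,S_nw_n^3),
\]
where the integrals are taken over $K$ and $K\cap\partial\Omega$ in the metric $g_n$. On $K$, these metrics converge smoothly to the metric of $\Omega$.

In $Q_{g_n}$ the Dirac operator acts on the spinor part of $Z$, so the first limit follows from \eqref{profile}. In $P_{g_n}$, each integrand consists of a bounded factor coming from $Z$ and three other factors. In an interior integral at most two of these three are spinors, so their product converges in $L^1(K)$, because $\frac15+\frac25+\frac25=1$. In the boundary integral all three converge in $L^3(K\cap\partial\Omega)$. This proves the second limit.
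\end{proof}

\begin{proposition}\label{split}
\leavevmode
\begin{itemize}
\item[(a)] If $Z$ is a solution on $\Omega$, then $T_nZ$ is a (PS) sequence at level $E_\Omega(Z)$.
\item[(b)] If a (PS) sequence $z_n$ at level $c$ has profile $Z$, then $Z$ is a solution on $\Omega$, and $z_n-T_nZ$ is a (PS) sequence at level $c-E_\Omega(Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ be a solution and let $r_n$ be a bounded sequence with profile $0$. We claim that
\begin{equation}\label{splitting}
E(r_n+T_nZ)-E(r_n)\to E_\Omega(Z),\qquad dE(r_n+T_nZ)-dE(r_n)\to0\ \text{ in }\cH^*.
\end{equation}
Expand the first difference by multilinearity, using \eqref{poly}. Every term contains $T_nZ$, so Lemma \ref{pairing} applies to it. The terms which also contain $r_n$ tend to $0$, and the sum of the others tends to $E_\Omega(Z)$. In the same way, if $w_n$ is bounded and has profile $W$, then
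\[
\big(dE(r_n+T_nZ)-dE(r_n)\big)w_n\to dE_\Omega(Z)W=0 .
\]
If the second limit in \eqref{splitting} failed, there would be unit vectors $w_n$ for which the left-hand side stays away from $0$ along a subsequence. By Lemma \ref{extract} we could assume that $w_n$ has a profile, which is a contradiction. This proves \eqref{splitting}.

Taking $r_n=0$ gives (a). Taking $r_n=z_n-T_nZ$ gives (b), once we know that the profile $Z=(U,\Psi)$ of $z_n=(u_n,\psi_n)$ is a solution.

To see this, use (D2) to solve $D\psi_n'=u_n^2\psi_n$ with $\psi_n'$ bounded in $W^{1,3/2}_+$. Then $D(\psi_n-\psi_n')\to0$ in $(H^{1/2}_+)^*$, so $\psi_n-\psi_n'\to0$ in $H^{1/2}_+$ and in $L^3$. Hence the spinors $\lambda_n\psi_n'\circ\rho_n$ also converge to $\Psi$ in $L^{5/2}_{loc}$. They satisfy the boundary condition, and their gradients are bounded in $L^{3/2}(\Omega_n)$. Both properties pass to the weak $W^{1,3/2}_{loc}$ limit, so $Z\in\cD(\Omega)$. Finally, for $W\in\cD_0(\Omega)$, \eqref{Tbound} and Lemma \ref{pairing} give
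\[
0=\lim_{n\to\infty}dE(z_n)T_nW=Q_\Omega(W,Z)-P_\Omega(W,Z,Z,Z)=dE_\Omega(Z)W,
\]
where $Q_\Omega(W,Z)=Q_\Omega(Z,W)$ by Green's formula.
\end{proof}

\subsection{Finding a non-zero profile}
Inequality \eqref{refined} below is a form of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}. Its version with Morrey norms, and the use of that version to locate profiles, can be found in \cite{PP1}. We prove it by the splitting argument of Chemin and Xu \cite{CX}.

\begin{lemma}\label{nonzero}
Let $(u_n,\psi_n)$ be bounded in $\cH$, with $\|u_n\|_2\to0$ and $\liminf\|u_n\|_6>0$. Then a subsequence has a non-zero profile for some blow-up of interior or boundary type.
\end{lemma}

\begin{proof}
We first show that, for $u\in H^1(M)$,
\begin{equation}\label{refined}
\|u\|_6^6\le C\mu^4\|u\|_{H^1}^2,\qquad\text{where }\ \mu=\sup_{x,\ r>0}\ r^{-1}\|u\|_{L^2(B_r(x))}.
\end{equation}
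By a partition of unity and even reflection in boundary charts, it is enough to prove this for $0\ne u\in H^1(\R^3)$. Let $u_r(x)$ be the mean of $u$ over $B_r(x)$. Then
\[
|u_r|\le\mu r^{-1/2},\qquad|\widehat u(\xi)-\widehat{u_r}(\xi)|\le C\min\{1,r^2|\xi|^2\}\,|\widehat u(\xi)| .
\]
For $t=2\mu r^{-1/2}$ we have $\{|u|>t\}\subset\{|u-u_r|>t/2\}$, and the latter set has measure at most $4t^{-2}\|u-u_r\|_2^2$. Changing variables from $t$ to $r$ and using Plancherel's theorem,
\[
\|u\|_6^6=6\int_0^\infty t^5\,|\{|u|>t\}|\,dt\le C\mu^4\int_0^\infty\|u-u_r\|_2^2\,\frac{dr}{r^3}\le C\mu^4\|\nabla u\|_2^2,
\]
since $\int_0^\infty\min\{1,r^4|\xi|^4\}\,r^{-3}dr=|\xi|^2$. This proves \eqref{refined}.

By \eqref{refined}, there are $\varepsilon>0$ and, for large $n$, points $q_n\in M$ and radii $\lambda_n>0$ with
\[
\|u_n\|_{L^2(B_{\lambda_n}(q_n))}\ge\varepsilon\lambda_n .
\]
Since $\|u_n\|_2\to0$, we have $\lambda_n\to0$. Along a subsequence, $\dist(q_n,\partial M)/\lambda_n$ either tends to infinity or stays bounded. In the first case take the interior blow-up with $x_n=q_n$. In the second, take the boundary blow-up with $x_n$ a point of $\partial M$ nearest to $q_n$. In both cases $B_{\lambda_n}(q_n)\subset\rho_n(K)$ for a fixed compact set $K$, so that $\|\lambda_n^{1/2}u_n\circ\rho_n\|_{L^2(K)}\ge\varepsilon/C$. The profile given by Lemma \ref{extract} is therefore not zero.
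\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the level of $z_n=(u_n,\psi_n)$. We pass to subsequences finitely many times without changing notation. By Proposition \ref{bounds} and Lemma \ref{extract}, $z_n$ has a profile $z_\infty=(u_\infty,\psi_\infty)$ for the trivial blow-up. By Proposition \ref{split}(b), $z_\infty$ is a solution on $M$, and $r_n^0=z_n-z_\infty$ is a (PS) sequence at level $c_0=c-E(z_\infty)$. Its scalar part tends to $0$ in $L^2$.

Suppose that $r_n^{k-1}$ is a (PS) sequence at a level $c_{k-1}>0$ whose scalar part tends to $0$ in $L^2$. By Proposition \ref{bounds} and Lemma \ref{nonzero}, it has a profile $Z^k\ne0$ for some blow-up $(x_n^k,\lambda_n^k)$ of interior or boundary type. We may assume that the centres converge. By Proposition \ref{split}(b), $Z^k$ is a solution on $\Omega^k$, and
\[
r_n^k=r_n^{k-1}-T_n^kZ^k
\]
is a (PS) sequence at level $c_k=c_{k-1}-E_{\Omega^k}(Z^k)$. Its scalar part again tends to $0$ in $L^2$, by the remark after \eqref{Tbound}. By Proposition \ref{split}(a), $T_n^kZ^k$ is a (PS) sequence at level $E_{\Omega^k}(Z^k)$. It does not tend to $0$, since its profile is not zero. Proposition \ref{bounds} thus gives $E_{\Omega^k}(Z^k)\ge c_*$, and
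\[
0\le c_k\le c_{k-1}-c_* .
\]

Hence $c_N=0$ for some $N\ge0$, which is iii). By Proposition \ref{bounds} once more, $r_n^N\to0$ in $\cH$, which is i) and ii). The solutions $z_\infty$ and $Z^k$ are smooth by Proposition \ref{smooth}.
\end{proof}

\section{Interior bubbles approaching the boundary}\label{sec:example}

This section is not needed for Theorem \ref{main}. It only justifies the change made to the statement of \cite{BMM}.

\begin{proof}[Proof of Proposition \ref{example}]
Let $\Phi$ be a constant spinor with $|\Phi|^2=3$, and consider the standard bubble
\[
U=\sqrt3\,(1+|y|^2)^{-1/2},\qquad\Psi=(1+|y|^2)^{-3/2}(1-y)\cdot\Phi .
\]
One computes $-\Delta U=3(1+|y|^2)^{-2}U=|\Psi|^2U$ and $D\Psi=3(1+|y|^2)^{-1}\Psi=U^2\Psi$, so $Z=(U,\Psi)$ is a solution on $\R^3$. Choose interior points $x_n$ with $d_n=\dist(x_n,\partial M)\to0$, and let $\lambda_n=d_n^2$. This is a blow-up of interior type, and $(u_n,\psi_n)=T_nZ$ is a (PS) sequence by Proposition \ref{split}(a). On $A_n=B_{\lambda_n}(x_n)$ we have
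\[
\|u_n\|_{L^6(A_n)}\to\|U\|_{L^6(B_1(0))}>0 .
\]

Suppose that a subsequence has a decomposition as in the statement. We reach a contradiction by showing that the $L^6(A_n)$ norm of each of its terms tends to $0$. This is clear for $u_\infty$ and for the remainder. Let $v_n$ be the scalar part of one of the bubbles, with scales $\lambda_n'$. By \eqref{Tbound} and density we may assume that its profile lies in $\cD_0$. Then $|v_n|\le C(\lambda_n')^{-1/2}$, and $v_n$ is supported within distance $C\lambda_n'$ of its centre. If the centres converge to an interior point, this support misses $A_n$ for large $n$. If they lie on $\partial M$, then for those large $n$ for which the support meets $A_n$ we have $\lambda_n'\ge d_n/C$. In either case
\[
\int_{A_n}v_n^6\le C(\lambda_n/d_n)^3\to0 .\qedhere
\]
\end{proof}

\end{document}
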